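\documentclass{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\title{How much CP violation is left in the $b\to sg$ dipole ?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We bound the CP violating parts of new contributions $C_8$ and $C_8'$ to the two $b\to s$ gluonic dipole operators without calculating the standard model penguin amplitude. An exact relation removes this amplitude and all strong phases, leaving the modulus of the dipole matrix element, which we evaluate at order $\alpha_s^2$ in QCD factorization. Time dependent data on $B\to\phi K_S$ and $B_s\to\phi\phi$ then give $|\im(C_8+C_8')|<0.17$ and $|\im(C_8-C_8')|<0.10$ at $95\%$ C.L. For a single chirality, and with two further hadronic assumptions, the new LHCb triple product asymmetry lowers the limit to $0.05$. All three limits scale inversely with the dipole matrix element. We apply them to $LR(RL)$ squark mixing and to the asymmetries of $B\to\phi K^{(*)}$.

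\section{Introduction}

The LHCb collaboration has just reported a precise null test of CP violation in $b\to s\bar ss$ transitions. The triple product asymmetry of $B_s\to\phi\phi$ that involves the longitudinal amplitude is \cite{tp}
\be
A_V=0.0002\pm0.0053 . \label{AVexp}
\ee
The gluonic dipole operator ${\cal O}_{8g}$ is a natural source of such an asymmetry. It feeds mainly the longitudinal amplitude \cite{kagan}, and gluino loops with left-right squark mixing enhance it by $m_{\tilde g}/m_b$.

Deshpande and Ghosh \cite{DG} used $B\to\phi K$ data to find the allowed region of the mixing parameter $\delta^{bs}_{LR(RL)}=\rho e^{i\psi}$, and predicted the asymmetries of $B\to\phi K^*$. Like related studies \cite{susy,BHNR}, theirs requires the full standard model amplitude, which is poorly known. When the scale is lowered from $m_b$ to $m_b/2$, their standard model rate for $B\to\phi K^*$ grows by a factor $2.4$, and the allowed regions move or disappear.

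The closest recent work is by Kapoor and Kou \cite{KK}. They proposed a fit of $B_s\to\phi\phi$ adapted to dipole operators of both chiralities, and a test of the chirality using $B\to\phi K_S$. They noted that their five parameters cannot be fixed by the two observables, and treated the latter as null tests.

In this paper we show that one combination of Wilson coefficients per decay mode is fixed in magnitude by the data and the dipole matrix element alone, and we bound it. The algebraic idea, that the difference of two CP conjugate amplitudes is free of the leading amplitude, is known from $B\to\pi\pi$ \cite{charles} and from model independent studies of new physics amplitudes \cite{LSS}. The parity rule we need is due to Kagan \cite{kaganRH}, and the theory of untagged triple products is found in Refs.~\cite{GR,DDL}. What we add are limits on both Wilson coefficients that do not depend on the penguin amplitude, and an inequality that converts Eq.~(\ref{AVexp}) into a stronger limit. We know of no earlier limits of either kind.

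\section{CP asymmetries of $B\to\phi K$ and $B_s\to\phi\phi$}

Let $\lambda_q=V_{qb}V_{qs}^*$, with quark phases chosen so that $\lambda_t$ is real. We denote by $\bar A_f$ the amplitude for a meson containing a $b$ quark to decay to $f$, and by $A_f$ the amplitude of the CP conjugate process. For two vector mesons, $f$ includes the transversity $h=0,\parallel,\perp$. We write
\be
\bar A_f/A_f=e^{\ell_f-i\chi_f},\qquad
{\cal A}_f^2=\tfrac12\left(|A_f|^2+|\bar A_f|^2\right).
\ee
We take $B_s$ mixing to be standard, and the $B_d$ mixing phase from $B\to\psi K_S$. Then
\be
C_{\phi K}=-\tanh\ell,\qquad
S_{\phi K}=\frac{\sin(\omega+\chi)}{\cosh\ell},\qquad
\omega=2\beta+2\beta_s=47.2^\circ , \label{SC}
\ee
where $\sin2\beta=0.708$ \cite{hflav} and $2\beta_s=2.1^\circ$ accounts for the phase between $\lambda_c$ and $\lambda_t$. For longitudinal $B_s\to\phi\phi$, $e^\ell$ and $\chi$ are the parameters $|\lambda_0|$ and $\phi_{s,0}$ of the polarization dependent LHCb fit. The data are \cite{pdg,lhcb23}
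\begin{align}
S_{\phi K}&=0.58\pm0.12, & C_{\phi K}&=-0.09\pm0.12, \label{dK}\\
\phi_{s,0}&=-0.18\pm0.09, & |\lambda_0|&=1.02\pm0.17 . \label{ds}
\end{align}
The errors in Eq.~(\ref{ds}) are statistical. The Dalitz plot analysis of Ref.~\cite{babar} selects $\cos(\omega+\chi)>0$. For $B_s\to\phi\phi$ we also need the polarization fractions and one strong phase \cite{lhcb23},
\be
f_0=0.384,\qquad f_\perp=0.310,\qquad \delta_\perp-\delta_0=2.77\pm0.11 , \label{pol}
\ee
together with $y=\Delta\Gamma_s/2\Gamma_s=0.063$.

\section{The CP odd part of the decay amplitude}

The effective Hamiltonian is
\be
{\cal H}_{eff}={\cal H}_{SM}-\frac{G_F}{\sqrt2}\lambda_t
\left(C_8{\cal O}_{8g}+C_8'{\cal O}_{8g}'+{\rm h.c.}\right).
\ee
Here ${\cal O}_{8g}=-(g_s/8\pi^2)\,m_b\,\bar s\sigma_{\mu\nu}(1+\gamma_5)G^{\mu\nu}b$, and ${\cal O}_{8g}'$ has the opposite chirality. The coefficients $C_8$ and $C_8'$ contain only new physics and are taken at $\mu=m_b$. We assume that they carry the only new phases, and neglect the $O(\alpha_{em})$ effect of the photon dipole on hadronic decays. Real new contributions to any other operator may be included in ${\cal H}_{SM}$.

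Parity exchanges the two dipole operators, so their matrix elements are equal up to a sign $\sigma_f$ \cite{kaganRH}. The $P$ wave states, $\phi K$ and $h=\perp$, have the parity of the $B$ meson and $\sigma_f=+$. The states $h=0,\parallel$ have $\sigma_f=-$. Eliminating $\lambda_c$ by unitarity, we have
\be
\bar A_f=P_f+\frac{\lambda_u}{\lambda_t}U_f+(C_8+\sigma_fC_8')M_f .
\ee
The penguin amplitude $P_f$, the Cabibbo suppressed amplitude $U_f$ and the dipole amplitude $M_f$ contain only strong phases. Hence $A_f$ follows by conjugating $\lambda_u$, $C_8$ and $C_8'$. We define $E_f=(\bar A_f+A_f)/2$ and $D_f=(\bar A_f-A_f)/2$, so that $|E_f|^2+|D_f|^2={\cal A}_f^2$. Then
\be
D_f=i\left(I_{\sigma_f}M_f+\epsilon\,U_f\right),\qquad
I_\pm=\im(C_8\pm C_8'), \label{D}
\ee
with $\epsilon=\im(\lambda_u/\lambda_t)$ and $|\epsilon|=0.019$. The amplitude $P_f$, including its annihilation and charm loop terms, has cancelled. So have $\re C_8$ and $\re C_8'$.

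The modulus of $D_f$ is observable. From $4|D_f|^2=2{\cal A}_f^2-2|A_f\bar A_f|\cos\chi_f$ and $|A_f\bar A_f|={\cal A}_f^2/\cosh\ell_f$ we get
\be
d_f^2\equiv\frac{|D_f|^2}{{\cal A}_f^2}
=\frac12\left(1-\frac{\cos\chi_f}{\cosh\ell_f}\right). \label{d}
\ee
The triangle inequality applied to Eq.~(\ref{D}) now gives
\be
\Big|\,d_f-s_f|I_{\sigma_f}|\,\Big|\le|\epsilon|\,b_f,\qquad
s_f=\frac{|M_f|}{{\cal A}_f},\quad b_f=\frac{|U_f|}{{\cal A}_f}. \label{master}
\ee
We have not expanded in the size of the new amplitude, and ${\cal A}_f$ is given by the measured branching ratio.

Nothing more can be learned from one mode without information on $P_f$. To see this, set $U_f=0$ and take any coefficients with $s_f|I_{\sigma_f}|=d_f$. Choose $A_f$ and $\bar A_f$ that reproduce the data. Their common phase is unobservable, and can be chosen so that $D_f=iI_{\sigma_f}M_f$. Then $P_f=E_f-\re(C_8+\sigma_fC_8')M_f$ reproduces both amplitudes. An upper limit on $d_f$ therefore allows exactly a strip in the complex plane of $C_8+\sigma_fC_8'$.

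We shall assume $b_f\le1$, which lets $U_f$ be as large as the whole amplitude. For comparison, Ref.~\cite{KK} adopts $0.2$--$0.3$, and the two loop value $|a_4^u-a_4^c|\simeq0.013$ \cite{BBHL} corresponds to $b_f\simeq0.3$--$0.5$ in our modes. A recent study of this term is Ref.~\cite{FGV}.

\section{The dipole amplitude in the QCDF approach}

For $\phi K$ and for longitudinal vector mesons, the form factor term of QCD factorization \cite{BBNS,BN} gives
\be
|M_f|=|k|N_f,\qquad N_f=n\sqrt2\,G_F|\lambda_t|f_\phi F\,m_Bp,\qquad
{\cal B}_f=\frac{\tau_B\,p\,{\cal A}_f^2}{8\pi n\,m_B^2}.
\ee
Here $p$ is the decay momentum, $F$ is the form factor $f_+$ or $A_0$, and $n=2$ for $\phi\phi$ while $n=1$ otherwise. The coefficient $k$ is the same in all three modes, because the emitted meson is always a longitudinal $\phi$. For an emitted vector meson the scalar penguin coefficient $a_6$ has no dipole term at order $\alpha_s$ \cite{BN}. Forming the $\phi$ entirely from gluons needs three of them and is of higher order.

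The coefficient is known to order $\alpha_s^2$ from Kim and Yoon \cite{KY}:
\be
k=\frac{C_F}{N_c}\frac{\alpha_s}{4\pi}
\left[-6(1+a_2)+\frac{\alpha_s}{4\pi}P^{(1)}\right],
\ee
where $a_2$ is the second Gegenbauer moment of the $\phi$, and the odd moments vanish. We evaluate their Eqs.~(4.7) and (4.8) with $m_b=4.2$ GeV, $m_c=1.3$ GeV and five flavors. The terms without quark loops give $-(145.6+137.1i)-(276.6+256.6i)a_2$. The quark loops add $(51.3+41.0i)+(70.6+36.2i)a_2$. Thus
\be
P^{(1)}=-(94+96i)-(206+220i)a_2-\left(36+\frac{308}{3}a_2\right)\ln\frac{\mu}{m_b}.
\ee
We take $a_2(m_b)=0.1\pm0.1$, which covers the asymptotic and the sum rule values \cite{BSZ}. With $\alpha_s(m_b)=0.2244$,
\be
k=-0.00794\,(8.65+2.11i)=-0.0707\,e^{i14^\circ}. \label{k}
\ee
At $\mu=m_b/2$ and $2m_b$ we use $\alpha_s=0.286$ and $0.186$, with $C_8\propto\alpha_s^{-14/23}$ and $a_2\propto\alpha_s^{50/69}$. The product $|k\,C_8(\mu)/C_8(m_b)|$ is then $0.079$ and $0.065$. The scale dependence is therefore $12\%$ at most.

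\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$f$ & $10^6{\cal B}_f$ & $p$ (GeV) & $F$ & ${\cal A}_f$ (GeV) & $N_f$ (GeV) & $s_f$\\
\hline
$\phi K^0$ & 7.3 & 2.516 & 0.35 & $2.97\times10^{-8}$ & $7.23\times10^{-7}$ & 1.72\\
$(\phi K^{*0})_0$ & 4.97 & 2.459 & 0.36 & $2.48\times10^{-8}$ & $7.27\times10^{-7}$ & 2.07\\
$(\phi\phi)_0$ & 7.25 & 2.482 & 0.39 & $4.28\times10^{-8}$ & $16.2\times10^{-7}$ & 2.67\\
\hline
\end{tabular}
\caption{Sensitivities $s_f$ for $|\lambda_t|=0.041$, $f_\phi=0.23$ GeV and $\tau_B=1.52$ ps. The form factors are from Refs.~\cite{BSZ,hpqcd} and the rates from Ref.~\cite{pdg}.}
\end{center}
\end{table}

Table 1 lists the resulting $s_f$. Its $\phi K^*$ rate is $0.497\times1.00\times10^{-5}$. Its $\phi\phi$ rate is $f_0\times1.85\times10^{-5}/{\cal N}$, where
\be
{\cal N}=\frac{1-f_\perp}{1+y}+\frac{f_\perp}{1-y}=0.980 \label{N}
\ee
corrects for the time integration.

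We treat the errors in Eqs.~(\ref{dK}) and (\ref{ds}) as Gaussian and uncorrelated, and maximize $d_f$ over each two dimensional $95\%$ region, of radius $2.45\sigma$. For $\phi K_S$, Eqs.~(\ref{SC}) and (\ref{d}) give
\be
1-2d^2=S_{\phi K}\sin\omega+\sqrt{1-S_{\phi K}^2-C_{\phi K}^2}\,\cos\omega . \label{sphere}
\ee
The minimum is $0.856$, near $(S_{\phi K},C_{\phi K})=(0.29,-0.15)$, so $d<0.27$. For $(\phi\phi)_0$ we have $1-2d^2=2|\lambda_0|\cos\phi_{s,0}/(1+|\lambda_0|^2)$. The minimum is $0.868$, near $(|\lambda_0|,\phi_{s,0})=(0.61,-0.21)$, so $d<0.26$. Equation~(\ref{master}) then yields
\be
|\im(C_8+C_8')|<0.168,\qquad |\im(C_8-C_8')|<0.104 . \label{boundA}
\ee
Since $|\im C_8|+|\im C_8'|=\max|I_\pm|$, this sum is below $0.17$ however the two chiralities interfere. If only one chirality is present, the limit is $0.10$.

These limits hold for arbitrary $P_f$, strong phases and transverse amplitudes. They do depend on $|M_f|$: if its true value is $\xi$ times ours, they must be divided by $\xi$. The scale, $a_2$ and the $B_s\to\phi$ form factor each contribute up to about $12\%$, or roughly $20\%$ in quadrature. We have not included spectator scattering, which starts at order $\alpha_s^2$ \cite{BJ}, or power corrections. A sum rule for $B\to\pi\pi$ suggests that the latter can be sizable \cite{KMU}. For $\xi=0.7$ the two limits become $0.24$ and $0.15$.

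\section{The triple product in $B_s\to\phi\phi$ decay}

In terms of the usual helicity angles, the decay amplitude is proportional to
\be
A_0\cos\theta_1\cos\theta_2+\frac{\sin\theta_1\sin\theta_2}{\sqrt2}
\left(A_\parallel\cos\Phi+iA_\perp\sin\Phi\right).
\ee
The observable $A_V$ is the mean value of the sign of $\cos\theta_1\cos\theta_2\sin\Phi$ \cite{GR,tp}. The squared amplitude integrates to $(8\pi/9)\sum_h|A_h|^2$. When it is weighted with this sign, only the interference of $A_0$ and $A_\perp$ survives, and the integral is $-(16\sqrt2/9)\,\im(A_\perp A_0^*)$.

An untagged sample is an equal incoherent mixture of the two mass eigenstates. With real $\lambda_t$, the light state is CP even and the heavy state is CP odd. Only the final state $h=\perp$ is CP odd. The amplitudes $(0,\parallel,\perp)$ of the light and heavy states are therefore $\sqrt2(E_0,E_\parallel,D_\perp)$ and $\sqrt2(D_0,D_\parallel,E_\perp)$. Time integration weights them by $w_L=1/(1+y)$ and $w_H=1/(1-y)$, and we obtain exactly
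\be
A_V=-\frac{2\sqrt2}{\pi}\,
\frac{w_H\,\im(E_\perp D_0^*)+w_L\,\im(D_\perp E_0^*)}
{w_L(|E_0|^2+|E_\parallel|^2+|D_\perp|^2)+w_H(|D_0|^2+|D_\parallel|^2+|E_\perp|^2)} . \label{AV}
\ee
By Eq.~(\ref{D}), the two terms in the numerator are
\begin{align}
\im(E_\perp D_0^*)&=-I_-\,\re(E_\perp M_0^*)-\epsilon\,\re(E_\perp U_0^*),\nonumber\\
\im(D_\perp E_0^*)&=I_+\,\re(M_\perp E_0^*)+\epsilon\,\re(U_\perp E_0^*).
\end{align}
Let $\vartheta$ be the phase of $E_\perp M_0^*$ modulo $\pi$, and suppose $s_\parallel,s_\perp\le\tau s_0$. We normalize ${\cal A}_h^2=f_h$, so that $|E_h|^2=f_h(1-d_h^2)$, and call the denominator of Eq.~(\ref{AV}) ${\cal N}'$. Keeping the $I_-$ term and bounding the other three by their moduli gives
\be
|A_V|\ge\frac{2\sqrt{2f_0f_\perp}}{\pi{\cal N}'}
\left[w_H\left(s_0|I_-\cos\vartheta|\sqrt{1-d_\perp^2}-|\epsilon|b_0\right)
-w_L\left(\tau s_0|I_+|+|\epsilon|b_\perp\right)\right]. \label{ineq}
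\ee

We now take a single chirality, so that $|I_+|=|I_-|\equiv I$, and let $b_h\le b\le1$ and $\tau\le1/4$. Equations~(\ref{master}) and (\ref{boundA}) give $d_0<0.30$ and $d_{\parallel,\perp}<0.09$. Consequently ${\cal N}'/{\cal N}$ and $\sqrt{1-d_\perp^2}$ both equal one to within $0.5\%$. We have $2\sqrt{2f_0f_\perp}\,w_H/(\pi{\cal N})=0.338$ and $w_L/w_H=0.88$, while Eq.~(\ref{AVexp}) gives $|A_V|<0.0106$ at $95\%$ C.L. Hence
\be
s_0\,I\left(|\cos\vartheta|-0.88\,\tau\right)<0.0313+0.0358\,b . \label{tpbound}
\ee

Unlike Eq.~(\ref{boundA}), this needs information on $\tau$ and $\vartheta$. We assume
\be
\tau\le1/4,\qquad|\vartheta|\le45^\circ . \label{assume}
\ee
The following estimates motivate these ranges but do not prove them.

For an ordinary $V-A$ operator, factorization gives $|M_\perp/M_0|\simeq\sqrt2\,m_\phi/(m_{B_s}+m_\phi)=0.23$, since the two relevant form factors are nearly equal. Multiplying by $\sqrt{f_0/f_\perp}$ gives $\tau=0.25$. For the dipole operator the leading term of this kind vanishes \cite{kagan}, so a smaller value is expected.

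The angle $\vartheta$ is the sum of the phases of $E_\perp/E_0$ and $E_0/M_0$. By Eq.~(\ref{pol}) the first is $-21^\circ\pm6^\circ$ modulo $\pi$. The second is small at leading power. Indeed the penguin coefficient $a_4^c\simeq-(3.00+0.67i)\times10^{-2}$, computed for $\pi K$ in Ref.~\cite{BBHL}, has phase $13^\circ$ modulo $\pi$, against $14^\circ$ in Eq.~(\ref{k}).

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
largest $|\vartheta|$ & $\tau$ & $b$ & limit on $s_0I$ & limit on $I$\\
\hline
$21^\circ$ & 0 & 0 & 0.034 & 0.013\\
$45^\circ$ & 1/4 & 1/2 & 0.101 & 0.038\\
$45^\circ$ & 1/4 & 1 & 0.138 & 0.052\\
$60^\circ$ & 1/4 & 1 & 0.240 & 0.090\\
\hline
\end{tabular}
\caption{Limits at $95\%$ C.L. from Eq.~(\ref{tpbound}). The first row shows the experimental reach alone.}
\end{center}
\end{table}

Table 2 shows how the limit varies with these assumptions. We adopt the third row, in which all the competing terms are taken to cancel the signal as far as they can:
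\be
|\im C_8|<0.052\quad(\im C_8'=0),\qquad
|\im C_8'|<0.052\quad(\im C_8=0). \label{boundB}
\ee
For $\xi=0.7$ this becomes $0.074$. In the idealized first row, the $1\sigma$ error on $I$ is $0.006$. The same idealization gives $0.017$ from $\phi_{s,0}$ and about $0.05$ from $S_{\phi K}$. The triple product is thus the most sensitive of the three observables.

\section{SUSY gluino contributions}

In the mass insertion approximation, the gluino loop gives \cite{GGMS,BCIRS}
\be
C_8=\eta\,\frac{\pi\alpha_s(m_{\tilde q})\,G(x)}{\sqrt2\,G_F\lambda_t\,m_{\tilde g}m_b}\,\delta^{bs}_{LR},
\qquad
\eta=\left[\frac{\alpha_s(m_{\tilde q})}{\alpha_s(m_t)}\right]^{2/21}
\left[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\right]^{2/23}, \label{C8}
\ee
up to a sign convention that plays no role here. The same formula relates $C_8'$ to $\delta^{bs}_{RL}$. We have set $x=m_{\tilde g}^2/m_{\tilde q}^2$ and $G=-x(J_1/3+3J_2)$, where
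\be
J_1=\int_0^1\frac{z^2(1-z)\,dz}{[z+(1-z)x]^2},\qquad
J_2=\int_0^1\frac{z(1-z)^2\,dz}{[z+(1-z)x]^2}.
\ee
The prefactor printed in Ref.~\cite{DG} is twice that of Eq.~(\ref{C8}). Using it would halve the limits on $\delta^{bs}$ below.

At the high scale, the photon dipole coefficient $C_7$ has $-8xJ_1/9$ in place of $G$. In leading order evolution to $m_b$, $C_8$ is multiplied by $\eta^7$ and $C_7-\frac83C_8$ by $\eta^8$. Therefore at $m_b$
\be
\frac{C_7}{C_8}=\eta\,\frac{8J_1}{3J_1+27J_2}+\frac83(1-\eta).
\ee
The integrand of $J_2-J_1$ has numerator $z(1-z)(1-2z)$, and for $x\le1$ its denominator does not decrease with $z$. Pairing $z$ with $1-z$ shows that $J_2\ge J_1$. For $\eta\ge0.91$, which covers squark masses up to $2.5$ TeV, it follows that
\be
0<C_7/C_8<0.49\qquad\mbox{for all }x\le1 . \label{ratio}
\ee

\subsection{$LR(RL)$ mixing}

For a single insertion $\rho e^{i\psi}$, our limits define a strip in $\rho|\sin\psi|$. Its size is given in Table 3.

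\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$m_{\tilde q}$ (TeV) & $x$ & $\alpha_s(m_{\tilde q})$ & $\eta$ & $|G|$ & $|C_8|/\rho$
& Eq.~(\ref{boundA}) & Eq.~(\ref{boundB})\\
\hline
0.5 & 0.3 & 0.095 & 0.927 & 0.286 & 102 & 1.0 & 0.5\\
0.5 & 4.0 & 0.095 & 0.927 & 0.181 & 17.6 & 5.9 & 3.0\\
2.5 & 1.0 & 0.081 & 0.913 & 0.278 & 9.1 & 11 & 5.7\\
\hline
\end{tabular}
\caption{The last two columns are upper limits on $\rho|\sin\psi|$ in units of $10^{-3}$. The first two rows use the masses of Ref.~\cite{DG} and serve only for comparison.}
\end{center}
\end{table}

We close this section by comparing with earlier results. Every sample point in Tables 2--4 of Ref.~\cite{DG} has $I>0.19$ with Eq.~(\ref{C8}), and twice that with the normalization printed there. All of them are excluded by Eq.~(\ref{boundA}), even for $\xi=0.7$, and no change of the penguin amplitude can restore them.

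The best previous direct limit on $\im C_8$ that we know uses the difference of the CP asymmetries of charged and neutral $B\to X_s\gamma$ decays \cite{BLNP}. Belle finds $-0.17<\im(C_{8g}/C_{7\gamma})<0.86$ at $2\sigma$ for the full coefficients, if the hadronic parameter $\tilde\Lambda_{78}$ is 89 MeV \cite{belle}. With $C_{7\gamma}=-0.29$ this reads $-0.25<\im C_8<0.05$. Equations~(\ref{boundA}) and (\ref{boundB}) reduce the largest allowed $|\im C_8|$ by factors of $2.4$ and $4.8$ for $C_8'=0$, although they do not improve the upper end of this interval. The Belle interval scales as $1/\tilde\Lambda_{78}$, and the estimated range of $\tilde\Lambda_{78}$ is 17--190 MeV \cite{BLNP}, so it could be five times wider. It is also insensitive to $C_8'$ at linear order.

For gluino loops one can instead constrain $C_7$. Paul and Straub \cite{PS} obtained $-0.064<\im C_7<0.094$ at $95\%$ C.L. from the direct asymmetry of $B\to K^*\gamma$. The experimental error has since fallen by about a quarter \cite{pdg}. However, their interval is inversely proportional to an absorptive amplitude, $-0.027\pm0.016$, that could be close to zero. For $x\le1$, Eq.~(\ref{ratio}) turns our two limits into
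\be
|\im C_7|<0.051\qquad\mbox{and}\qquad|\im C_7|<0.025 ,
\ee
and the first of these involves no strong phase.

We do not claim an improvement for $RL$ gluino loops, where the photon polarization in $B\to K^*e^+e^-$ \cite{kee} gives comparable limits. For multi-TeV squarks, requiring an absolutely stable vacuum \cite{CD} is more restrictive than Table 3. Neither of these constraints applies to a general gluonic dipole.

\section{$B\to\phi K_S$ and $B\to\phi K^*$ decay}

For a single chirality, the $B_s$ data restrict the $B_d$ asymmetries. Equation~(\ref{master}) gives
\be
d_f\le\frac{s_f}{s_0}\,(s_0I)+0.019,\qquad
\frac{s_{\phi K}}{s_0}=0.64,\qquad\frac{s_{(\phi K^*)_0}}{s_0}=0.78 ,
\ee
where $s_0$ still refers to $(\phi\phi)_0$. The coefficient $k$ cancels in these ratios. With it go the scale, $a_2$ and any part of $\xi$ common to the modes. The superpartner masses do not enter.

The right side of Eq.~(\ref{sphere}) is the scalar product of the unit vectors $(S_{\phi K},C_{\phi K},\sqrt{1-S_{\phi K}^2-C_{\phi K}^2})$ and $(\sin\omega,0,\cos\omega)$. The angle between them is $2\arcsin d$, and so $|\arcsin S_{\phi K}-\omega|\le2\arcsin d$. The time dependent $B_s$ data give $s_0I<0.279$, hence $d<0.20$ and $0.41<S_{\phi K}<0.94$. The triple product, with Eq.~(\ref{assume}), gives $d<0.108$ and
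\be
0.57<S_{\phi K}<0.86 .
\ee
The direct measurement still allows $S_{\phi K}=0.34$ at $95\%$ C.L. A future value well below $0.57$ would thus require both chiralities, a different operator, or a failure of our hadronic assumptions.

In $B\to\phi K^*$, the direct asymmetry of one polarization has modulus $2|\re(E_fD_f^*)|/{\cal A}_f^2\le2d_f$. The triple product limits it to $0.25$ for the longitudinal state, which is weaker than the direct measurement \cite{pdg}. If $\tau\le1/4$ holds in this mode too, the transverse asymmetries are at most about $0.09$. They were $0.57$--$0.71$ at the sample points of Ref.~\cite{DG}.

\section{Conclusions}

We have bounded the CP violating gluonic dipole coefficients through the CP odd part of the decay amplitude, from which the standard model penguin cancels exactly. Present data give $|\im C_8|+|\im C_8'|<0.17$, and $0.10$ for a single chirality, for arbitrary penguin amplitudes and strong phases. The new $B_s\to\phi\phi$ triple product lowers the latter limit to $0.05$ under the assumptions of Eq.~(\ref{assume}), and then implies $0.57<S_{\phi K}<0.86$. The real parts of the coefficients cannot be bounded in this way.

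The main remaining uncertainty is the modulus of the dipole matrix element, whose power corrections we have not calculated. On the experimental side, the limit on $\im(C_8-C_8')$ is dominated by the error on $|\lambda_0|$. A tagged analysis of the Run 3 sample would improve it without any assumption on strong phases.

\end{document}
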